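# Infrared-dominated motion of 1D mobile impurities from Galilean invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a moving impurity in a one-dimensional continuum liquid has no quasiparticle pole at its spectral threshold. The result covers general short-range repulsive baths, any impurity mass $M$, any repulsive coupling and almost every momentum $P$. The spectral weight within $\epsilon$ of the threshold is at most $C\epsilon^{\alpha}$, with $\alpha=c\,(P-MV)^2$ and $V$ the group velocity. We also prove that $P\neq MV$, so that mass renormalization by itself forces an Orthogonality Catastrophe. The proof uses neither integrability, nor bosonization, nor a small parameter.

---

A particle moving through a quantum liquid is usually described as a *quasiparticle* (QP). The bath changes its mass, but a finite fraction $Z$ of the bare particle survives as a pole at the bottom of the spectrum. In 1D this picture is expected to fail. The impurity should create infinitely many soft excitations, as in Anderson's *Orthogonality Catastrophe* [1], and the pole should give way to a power-law edge. Kantian, Schollwöck and Giamarchi [2] called this the *infrared-dominated* (ID) regime. They argued that it is universal at small momentum, using a second-order linked cluster expansion and DMRG simulations.

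The other evidence is of three kinds. Exact results exist for an impurity with the same mass as the bath particles, where the Bethe ansatz applies [3,4], including a recent derivation of $Z\sim N^{-\theta}$ in the attractive Fermi gas [5]. For general baths, effective theories express the edge exponent through the dispersion relation [6–8], and perturbation theory has been extended to finite temperature [9]. These approaches start by replacing the bath with a Luttinger liquid. Finally, there are theorems for a static impurity in an ideal Fermi gas [10], and for a particle coupled linearly to a free massless field [11]. To our knowledge, no microscopic proof covers a mobile impurity in an interacting, non-integrable bath.

Here we give such a proof for Galilean-invariant baths. It establishes the loss of the QP pole asserted in Ref. [2], together with a power-law bound, and it is not limited to small momenta. We do not assume that the bath is a Luttinger liquid.

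We set $\hbar$ and the mass of the bath particles to one. On a ring of length $L$, the impurity at $X$ and the $N$ bath bosons are governed by

$$
H=H_0+\frac{P_X^2}{2M}+\sum_iU(x_i-X),\qquad
H_0=\sum_i\frac{p_i^2}{2}+\sum_{i<i'}W(x_i-x_{i'})-E_0 . \tag{1}
$$

Here $E_0$ is the ground-state energy of the bath, and $0<M<\infty$. The bath interaction is $W=U_{\uparrow\uparrow}\delta+W_1$. We take $0\le U_{\uparrow\uparrow}\le\infty$ and an even $C^2$ function $W_1\ge0$ of finite range, with $U_{\uparrow\uparrow}>0$ or $W_1(0)>0$. This includes the Lieb–Liniger gas and, for $U_{\uparrow\uparrow}=\infty$, spinless fermions interacting through $W_1$ [12]. The potential $U\ne0$ is a finite repulsive contact term plus a bounded nonnegative function of finite range. Both ranges are at most $r$.

The number $N$ minimizes $E_0-\mu N$ at a chemical potential $\mu>0$. The ground state $\Omega$ of $H_0$ is nonnegative and unique, hence translation invariant. We require only that the compressibility be finite, in the sense that the pressure $\mathcal P$ satisfies

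$$
\mathcal P(\mu+\delta)\le\mathcal P(\mu)+n\delta+\tfrac12\kappa\delta^2\quad\text{for all real }\delta \tag{2}
$$

for some $n$ and $\kappa>0$. The number $n$ is the density. For each of our interactions, Eq. (2) holds at almost every $\mu$, and at every $\mu$ where $\mathcal P$ is twice differentiable (see Supplemental Material).

Write $\rho(f)=\sum_if(x_i)$ and $j(f)=\frac12\sum_i\{f(x_i),p_i\}$, and let $\Pi=j(1)$ be the bath momentum. At total momentum $P$, the Hamiltonian in the frame of the impurity [13] and the Green's function are

$$
h(P)=H_0+\frac{(P-\Pi)^2}{2M}+\rho(U),\qquad G(P,t)=-i\langle\Omega|e^{-ith(P)}|\Omega\rangle . \tag{3}
$$

The spectral function $A_L(P,\omega)$ is the spectral measure of $h(P)$ in the state $\Omega$. Its threshold $E_L(P)=\inf\operatorname{spec}h(P)$ is defined for all real $P$ and lies between $0$ and $P^2/2M+(N/L)\int U$. The function $P^2/2M-E_L(P)$ is a supremum of affine functions, hence convex. Every sequence $L\to\infty$ therefore has a subsequence along which $E_L$ converges locally uniformly to a dispersion $E$. We fix any such subsequence.

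We say that $E$ has *finite curvature* at $P$ if, for some $a>0$,

$$
E(P+k)\ge E(P)+Vk-ak^2\quad\text{for all }k,\qquad V=E'(P). \tag{4}
$$

A convex function is twice differentiable almost everywhere, and $E\ge0$. Hence Eq. (4) holds at almost every $P$.

Our results are the following.

(i) *The weight near threshold vanishes at least as a power law.* Let $E$ have finite curvature at $P$, and let $P_L\to P$. Then for all $0<\epsilon<1$,

$$
\limsup_{L\to\infty}\int_{\omega\le E(P)+\epsilon}A_L(P_L,\omega)\,d\omega\;\le\;C\epsilon^{\alpha},\qquad \alpha=c\,(P-MV)^2 . \tag{5}
$$

The constants $C$ and $c>0$ depend only on $W,U,M,\mu$ and on upper bounds for $|P|$ and $a$.

(ii) *The exponent is strictly positive at nonzero momentum.* There is $c'>0$ such that, wherever $E$ is differentiable,

$$
|P-MV|\ge c'|P| . \tag{6}
$$

Thus the residue $Z$ tends to zero at almost every $P$. A Laplace transform of Eq. (5) shows that the imaginary-time Green's function is at most $Ce^{-E(P)\tau}\tau^{-\alpha}$ in the thermodynamic limit. If the edge is a power law, giving $|G|\propto t^{-1-\Delta(P)}$ in the notation of Ref. [2], then $\Delta(P)\ge-1+\alpha>-1$.

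(iii) *On a finite ring, a low-energy impurity rarely carries the total momentum.* Let $0<\epsilon<1$ and $L\ge1/\epsilon$. Suppose that numbers $E$, $V$ and $a>0$ satisfy

$$
E_L(P+k)\ge E+Vk-ak^2-\epsilon\quad\text{for all }k. \tag{7}
$$

Then every normalized $\Psi$ with $\langle\Psi|h(P)|\Psi\rangle\le E+\epsilon$ obeys

$$
\|\mathbb 1_{\Pi=0}\Psi\|^2\le C\epsilon^{\,c(P-MV)^2}. \tag{8}
$$

The constants depend only on $W,U,M,\mu$ and on upper bounds for $|P|,|V|,|E|$ and $a$.

Statement (i) follows from (iii). For large $L$, Eq. (4) implies Eq. (7) at $P_L$, by uniform convergence for bounded $k$ and by $E_L\ge0$ for large $k$. Let $\Psi$ be the normalized projection of $\Omega$ onto energies $\le E(P)+\epsilon$, if this projection is nonzero. The integral in Eq. (5) equals $|\langle\Omega|\Psi\rangle|^2$. Since $\Pi\Omega=0$, this is at most $\|\mathbb 1_{\Pi=0}\Psi\|^2$.

The proofs of (ii) and (iii) are in the Supplemental Material. The mechanism is as follows. Let $B$ be the momentum contained in a region of size $R$, measured in the frame moving with velocity $V$. A local Galilean boost bounds the susceptibility of $B$ by $CR$. The deformation generated by $B$ costs at most $C/R$ in energy. In one dimension the product is of order one, so in a low-energy state $B$ behaves as a centered variable with bounded fluctuations on every scale.

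An impurity of momentum $P$ contributes $P-MV$ to $B$, and the surrounding bath must compensate for this. A region far from the impurity carries no such compensation. Each scale therefore distinguishes the dressing cloud from its translate by a fixed amount, and $\log(1/\epsilon)$ scales produce a power law. The use of slow deformations goes back to Mermin, and at zero temperature to Pitaevskii and Stringari [14]. The accumulation over scales is in the spirit of McBryan and Spencer [15] and of Kakutani's theorem [16].

The form of Eq. (5) agrees with the effective theory, which plays no role in the proof. That theory predicts the exponent $N_d^2/2K+K\Phi_d^2/2\pi^2$, where $N_d$ is the number of expelled particles, $\Phi_d$ the phase drop and $K$ the Luttinger parameter [6–8]. It also gives $P-MV=n\Phi_d-N_dV$ [8]. By the Cauchy–Schwarz inequality, the predicted exponent is at least $(P-MV)^2/[2K(v^2+V^2)]$, with $v=\pi n/K$ the sound velocity. Equation (5) proves a bound of this form, with a constant that is not optimal.

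Several questions remain. We bound the threshold weight from above only, so the exact exponent is not determined. Our exponent vanishes at $P=0$, and the proof does not extend to the lattice Hamiltonian of Ref. [2]. We also do not exclude a broadened resonance above threshold, such as the one behind the exponential decay found there at larger momenta.

In conclusion, an impurity in a Galilean-invariant 1D liquid cannot have both a renormalized velocity and a QP pole at a momentum of finite curvature. Any repulsive coupling renormalizes the velocity, so the pole is absent at almost every momentum.

---

# Supplemental Material

We write $T[\Phi]=\langle\Phi|T|\Phi\rangle$ for quadratic forms, without normalizing $\Phi$, and set $\|\Phi\|_*^2=\|\Phi\|^2+H_0[\Phi]$. The constants $C$ and $c$ may change from line to line, but never depend on $L$, $\epsilon$ or the scale $R$. The coordinate of the impurity is a spectator in the first two sections.

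## Local energy and number fluctuations of the bath

Divide the ring into cells of length between 1 and 2. Let $N_I$ count the particles in an interval $I$. Let $e_I$ be the sum of the kinetic energy in $I$, the interaction energy of the pairs with a member in $I$, and $\sum N_{\rm cell}^2$ over the cells meeting $I$. For $1\le|I|\le L/2$ we show

$$
e_I[\Phi]\le C\big(H_0[\Phi]+|I|\,\|\Phi\|^2\big), \tag{S1}
$$

$$
\|(N_I-n|I|)\Phi\|^2\le C|I|\,\|\Phi\|_*^2 . \tag{S2}
$$

### Energy in a cell and the pressure

With Neumann boundary conditions, $\nu$ particles in a cell have energy at least $c\nu^2-C$. If $W_1(0)>0$, this follows by counting close pairs. If $U_{\uparrow\uparrow}>0$, we use local exclusion, as in Ref. [17]. Split the cell into $\lfloor\nu/2\rfloor$ equal parts. At least $\nu/4$ disjoint pairs then have both members in the same part. A pair in a Neumann box of length $d\le2$ costs at least $c/d$, and the bound follows.

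Let $F^D(d,\mu')$ be the grand-canonical ground-state energy in a Dirichlet box of length $d$. Boxes separated by a distance $r$ do not interact. By subadditivity, $\mathcal P(\mu')=-\lim_{d\to\infty}F^D(d,\mu')/d$ exists and

$$
F^D(d,\mu')\ge-(d+r)\,\mathcal P(\mu'). \tag{S3}
$$

The pressure is convex, vanishes for $\mu'\le0$ and is positive for $\mu'>0$. The cell bound gives $\mathcal P(\mu')\le C(1+\mu'^2)$. Hence Eq. (2) holds, with $n>0$, at every $\mu>0$ where $\mathcal P$ is twice differentiable.

### Splitting the bath in two

We use the standard localization in Fock space [18]. Let $\mathcal H$ be the grand-canonical Hamiltonian of the bath on the ring and $F_L$ its minimum. On $N$-particle states, $H_0=\mathcal H-F_L$.

Take $\|\Phi\|=1$ and real functions with $\chi_1^2+\chi_2^2=1$. Assign each particle to group $\beta=1,2$ with amplitude $\chi_\beta(x_i)$. The mean energy of group $\beta$ is

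$$
\langle\mathcal H_\beta\rangle=\tfrac12\sum_i\|p_i\chi_\beta(x_i)\Phi\|^2+\sum_{i<i'}\big(\chi_\beta^2(x_i)\chi_\beta^2(x_{i'})W\big)[\Phi]-\mu\,\rho(\chi_\beta^2)[\Phi].
$$

The two kinetic terms add up to the original one plus $\frac12\rho(\chi_1'^2+\chi_2'^2)[\Phi]$. Since $W\ge0$,

$$
\langle\mathcal H_1\rangle+\langle\mathcal H_2\rangle\le\mathcal H[\Phi]+\tfrac12\rho(\chi_1'^2+\chi_2'^2)[\Phi]. \tag{S4}
$$

To prove (S1), choose $\chi_2^2=\theta=\frac12e^{-\operatorname{dist}(x,I)}$, so that $\chi_1'^2+\chi_2'^2\le C\theta$. Let $e(\theta)$ be the energy in which the kinetic density carries the weight $\theta(x_i)$ and a pair carries the weight $\frac12(\theta(x_i)+\theta(x_{i'}))$. We have $\langle\mathcal H_1\rangle\ge F_L$ and $\|p_i\chi_2\Phi\|^2\ge\frac12\|\chi_2p_i\Phi\|^2-\|\chi_2'\Phi\|^2$. Therefore

$$
H_0[\Phi]\ge\mathcal H[\Phi]-\langle\mathcal H_1\rangle\ge\tfrac12e(\theta)[\Phi]-C\rho(\theta)[\Phi].
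$$

The weight $\theta$ varies by a bounded factor on each cell. The cell bound thus gives $\sum\theta_{\rm cell}N_{\rm cell}^2\le Ce(\theta)+C\int\theta$, and hence $C\rho(\theta)\le\frac14e(\theta)+C'\int\theta$. Together with $\int\theta\le C|I|$, these inequalities prove (S1).

Next we need the converse of (S3),

$$
F^D(d,\mu)\le-d\,\mathcal P(\mu)+C. \tag{S5}
$$

Localize the ground state of a long ring of length $L'$, with $\chi_2$ supported in the box and equal to one except within distance 1 of its ends. This state is translation invariant, and its density is bounded by (S1). Hence $F^D(d,\mu)\le\langle\mathcal H_2\rangle\le(F_{L'}/L')\int\chi_2^2+C$. Now let $L'\to\infty$ and use $F_{L'}\le F^D(L'-r,\mu)$.

For bounded $d=|I|$, (S2) follows from (S1). For larger $d$, let $\chi_2=1$ on $I$ and $\chi_2=0$ beyond distance 1 from $I$. Group 1 leaves $I$ empty, so we can add to it the ground state of a Dirichlet box of length $d-2r$. By the variational principle and (S5),

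$$
\langle\mathcal H_1\rangle\ge F_L+d\,\mathcal P(\mu)-C .
$$

Put $d'=d+2+r$. If group 2 has $\nu$ particles, then by (S3) and (2) its energy is at least $-d'\mathcal P(\mu)+\delta(\nu-nd')-\kappa d'\delta^2/2$ for every $\delta$. We optimize over $\delta$ and insert both bounds into (S4). The gradient term there is controlled by (S1), so

$$
\frac{\langle(\nu-nd')^2\rangle}{2\kappa d'}\le C\|\Phi\|_*^2 .
$$

Finally, $|\nu-N_I|$ is at most the number of particles within distance 1 of the ends of $I$. The square of that number is bounded by (S1). This proves (S2), which in turn gives $N/L\to n$.

## The cost of deforming the bath

We say that a real function $g$ *lives on scale $R$* if it is supported in $[-2R,2R]$ and $|g^{(k)}|\le C_kR^{-k}$ for all $k\ge0$. Throughout, $R$ exceeds a large constant and $R\le L/20$.

If moreover $\int g=0$, then $\rho(g)=-\int g'(x)\,\big(N_{[-3R,x]}-n(x+3R)\big)\,dx$. So (S2) gives

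$$
\|\rho(g)\Phi\|^2\le CR\,\|\Phi\|_*^2 . \tag{S6}
$$

### Energy of a slow displacement

Let $g$ live on scale $R$ and let $\varphi_s$ be its flow. Put $\pi_i=p_i-V$ and

$$
b(g)=\tfrac12\sum_i\{g(x_i),\pi_i\}=j(g)-V\rho(g).
$$

On each particle, $e^{isb(g)}$ acts as $\psi(x)\mapsto\sqrt{\varphi_s'(x)}\,e^{-iV(\varphi_s(x)-x)}\psi(\varphi_s(x))$. Conjugation by it therefore sends $x_i\to\varphi_{-s}(x_i)$ and $\pi_i\to\frac12\{w_s(x_i),\pi_i\}$, where $w_s=1/\varphi_{-s}'$. In particular,

$$
e^{-isb(g)}\,\Pi\,e^{isb(g)}=\Pi+b(w_s-1). \tag{S7}
$$

For $|s|\le2$ we have $w_s=1+sg'+O(s^2/R^2)$, and each derivative in $s$ or $x$ brings a factor $1/R$. Outside the support of $g$, $w_s=1$.

Up to a constant, $H_0-V\Pi=\sum_i\pi_i^2/2+\sum W$. Its terms transform as follows.

- The density $|\pi_i\Phi|^2$ becomes $w_s^2|\pi_i\Phi|^2+\big(\frac14w_s'^2-\frac12(w_sw_s')'\big)|\Phi|^2$.
- The contact term is multiplied by $w_s$. A hard-core condition is preserved.
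- The smooth term becomes $W_1(\varphi_{-s}(x_i)-\varphi_{-s}(x_{i'}))$. Its second $s$-derivative is $O(R^{-2})$, and vanishes unless both particles lie in $[-3R,3R]$ within distance $2r$ of each other.

Adding the results for $s$ and $-s$ cancels the terms linear in $s$. What remains is at most $Cs^2R^{-2}e_{[-3R,3R]}[\Phi]$. By (S1),

$$
\sum_\pm(H_0-V\Pi)[e^{\pm isb(g)}\Phi]\le2(H_0-V\Pi)[\Phi]+\frac{Cs^2}{R}\|\Phi\|_*^2 . \tag{S8}
$$

This holds for any bounded $V$, including $V=0$.

### Fluctuations of the current

Let $\int g=0$, and suppose that $N_{[-2R,2R]}\le CR$ on the support of $\Phi$. We claim

$$
\|j(g)\Phi\|^2\le CR\,\|\Phi\|_*^2 . \tag{S9}
$$

Write $j=j(g)$. Take a real, even Schwartz function $\chi$ with $\int\chi^2=1$ whose Fourier transform $\hat\chi$ is supported in $[-1,1]$. Put $\Phi_t=\chi(j-t)\Phi$. This is a superposition of the states $e^{isj}\Phi$ with $|s|\le1$, so $\rho(g^2)\le Y:=CR$ on its support.

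With $f'=g$, positivity of $H_0$ in the boosted state $e^{-i\lambda\rho(f)}\Phi_t$ gives

$$
\lambda\, j[\Phi_t]\le H_0[\Phi_t]+\tfrac12\lambda^2Y\|\Phi_t\|^2 .
$$

Set $\lambda=t/Y$ and integrate over $t$, using

$$
\int t\,j[\Phi_t]\,dt=\|j\Phi\|^2,\qquad\int t^2\|\Phi_t\|^2dt=\|j\Phi\|^2+C\|\Phi\|^2 .
$$

This yields $\|j\Phi\|^2\le2Y\int H_0[\Phi_t]\,dt+C\|\Phi\|^2$. By Plancherel's theorem the integral equals $\int|\hat\chi(s)|^2H_0[e^{isj}\Phi]\,ds$. By (S8) with $V=0$ it is at most $C\|\Phi\|_*^2$, which proves (S9).

## Local momentum in low-energy states

We now assume Eq. (7) and work in the laboratory frame. We may take $\epsilon$ small, since otherwise Eq. (8) is trivial. Put $p=P-MV$, introduce the operator $k=P_X+\Pi-P$, and define

$$
Q=H-E+\epsilon-Vk+(a+1)k^2 .
$$

Applying Eq. (7) in each sector of total momentum gives $Q\ge k^2$. Since $H_0\le H\le Q+C$, we also have $\|\Phi\|_*^2\le Q[\Phi]+C\|\Phi\|^2$.

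We use the lengths

$$
\ell=\epsilon^{-1/2},\qquad R_m=\Lambda^{-m}\epsilon^{-3/4}\quad(m=0,\dots,J).
$$

Here $\Lambda\ge2$ is a constant fixed later, and $J$ is the largest index with $R_J\ge\epsilon^{-2/3}$.

Call a state *admissible at $y$* if on its support $|X-y|\le2\ell$ and $N_{[-3R_m,3R_m]}\le40nR_m$ for all $m$. We consider two cases: $y=0$, for which we set $\sigma=1$, and $\operatorname{dist}(y,0)\ge4R_0$, for which we set $\sigma=0$. Our initial states will satisfy these conditions with $\ell$ in place of $2\ell$ and with the intervals $[-4R_m,4R_m]$. All later operations together move each particle by $O(J)\ll\ell$. Every state that occurs is therefore admissible.

Fix a smooth function $u$ supported in $[-2,2]$, with $u=1$ on $[-1,1]$ and $\int u=0$. For $R=R_m$, set $u_R(x)=u(x/R)$ and

$$
B=b(u_R)+\sigma(P_X-MV).
$$

We show that for admissible $\Phi$ and $|s|\le2$,

$$
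R\,Q[e^{isB}\Phi]\le C\,\mathcal N_s[\Phi],\qquad\big|(e^{isB}-1)[\Phi]\big|\le C\,\mathcal N_s[\Phi], \tag{S10}
$$

where $\mathcal N_s=RQ+s^2$. The constant does not depend on $\Lambda$.

For the first bound, note that $e^{isB}$ commutes with $P_X$ and leaves the impurity–bath interaction unchanged. Indeed, for $\sigma=1$ it shifts the impurity rigidly together with all particles near it, and for $\sigma=0$ it moves none of them. The term $H_0-V\Pi$ of $Q$ is controlled by (S8). By (S7), the operator $k$ becomes $k+b(w_s-1)$.

Write $w_s-1=(s/R)\,u'(x/R)+z_s$, with $|z_s|+R|z_s'|\le Cs^2/R^2$. The first part has zero integral, so (S6) and (S9) apply to it. For the second part, the Cauchy–Schwarz inequality over at most $CR$ particles and (S1) give $\|b(z_s)\Phi\|^2\le Cs^4R^{-2}\|\Phi\|_*^2$. Altogether,

$$
\|b(w_s-1)\Phi\|^2\le Cs^2R^{-1}\|\Phi\|_*^2 .
$$

Since $\|k\Phi\|^2\le Q[\Phi]$, we obtain

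$$
\sum_\pm Q[e^{\pm isB}\Phi]\le CQ[\Phi]+Cs^2R^{-1}\|\Phi\|^2 .
$$

Both terms on the left are nonnegative, so the first bound in (S10) follows.

For the second bound, apply the local boost $\mathcal G=\exp[i\lambda(\rho(f)+\sigma MX)]$ with $f'=u_R$. Positivity of $Q$ gives

$$
\begin{aligned}
0\le Q[\mathcal G\Phi]={}&Q[\Phi]+\lambda B[\Phi]+\tfrac12\lambda^2\big(\rho(u_R^2)+\sigma M\big)[\Phi]\\
&+(a+1)\Big(\big\|\big(k+\lambda\rho(u_R)+\lambda\sigma M\big)\Phi\big\|^2-\|k\Phi\|^2\Big).
\end{aligned}
$$

By admissibility and (S6), it follows that $-\lambda B[\Phi]\le CQ[\Phi]+C\lambda^2R\,\|\Phi\|_*^2$. Choosing $\lambda=\pm s/R$ gives $|s\,B[\Phi]|\le C\mathcal N_s[\Phi]$. By polarization, for two states admissible at $y$,

$$
|s\,\langle\Phi|B|\Phi'\rangle|\le C\,\mathcal N_s[\Phi]^{1/2}\,\mathcal N_s[\Phi']^{1/2}.
$$

Take $\Phi'=e^{is'B}\Phi$ with $|s'|\le|s|$. The first bound gives $\mathcal N_s[\Phi']\le C\mathcal N_s[\Phi]$. Integrating over $s'$ from $0$ to $s$ proves the second bound.

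## Deriving the power law scale by scale

### One scale

For $|\eta|\le1$ define

$$
T=\sin\eta(B-p/2)\quad(\sigma=1),\qquad T=-\sin\eta(B+p/2)\quad(\sigma=0).
$$

The operator $(1+T)^2+T^2$ is a linear combination of $1$, $e^{\pm i\eta B}$ and $e^{\pm2i\eta B}$. If these exponentials are replaced by one, it becomes

$$
2-2\sin(\eta p/2)-\cos(\eta p)\le1-\eta p+C\eta^2
$$

in both cases. Also, $Q[\,\cdot\,]^{1/2}$ obeys the triangle inequality. Hence (S10) gives, with a constant $C_1$ independent of $\Lambda$,

$$
\begin{aligned}
\|(1+T)\Phi\|^2+\|T\Phi\|^2&\le(1-\eta p+C_1\eta^2)\|\Phi\|^2+C_1R_mQ[\Phi],\\
R_m\big(Q[(1+T)\Phi]+Q[T\Phi]\big)&\le C_1\eta^2\|\Phi\|^2+C_1R_mQ[\Phi].
\end{aligned}
$$

We may assume $C_1\ge1+p^2$. Choose $\Lambda=4C_1$ and $\eta=p/4C_1$, and define

$$
\|\Phi\|_m^2=\|\Phi\|^2+\Lambda R_mQ[\Phi].
$$

Since $\Lambda R_{m+1}=R_m$, the sum of the two inequalities is a contraction:

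$$
\|(1+T)\Phi\|_{m+1}^2+\|T\Phi\|_{m+1}^2\le q\,\|\Phi\|_m^2,\qquad q=1-\frac{p^2}{8C_1}. \tag{S11}
$$

### Iteration

For a state admissible at $y$, extract the component in which the impurity has momentum $P$:

$$
(\Gamma\Phi)(x_1,\dots,x_N)=\int_{y-2\ell}^{y+2\ell}e^{-iPX}\Phi(X,x_1,\dots,x_N)\,dX .
$$

Then $\|\Gamma\Phi\|^2\le4\ell\|\Phi\|^2$ and $\Gamma e^{isB}=e^{is(b(u_R)+\sigma p)}\Gamma$. Introduce the bath operator $S=\sin\eta(b(u_R)+p/2)$. We have $\Gamma T=S\Gamma$ for $\sigma=1$ and $\Gamma T=-S\Gamma$ for $\sigma=0$.

Let $\Phi$ belong to the case $\sigma=1$, and let $\Phi'$ and $T'$ belong to the case $\sigma=0$. The identity $1=(1+S)(1-S)+S^2$ becomes

$$
\langle\Gamma\Phi|\Gamma\Phi'\rangle=\langle\Gamma(1+T)\Phi\,|\,\Gamma(1+T')\Phi'\rangle-\langle\Gamma T\Phi\,|\,\Gamma T'\Phi'\rangle .
$$

Apply this exact identity on the scales $R_0,R_1,\dots,R_{J-1}$ in turn. The result is a sum of $2^J$ overlaps. The Cauchy–Schwarz inequality for this sum and (S11) give

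$$
|\langle\Gamma\Phi|\Gamma\Phi'\rangle|\le4\ell\,q^J\,\|\Phi\|_0\|\Phi'\|_0 . \tag{S12}
$$

Since $J\ge\log(1/\epsilon)/(12\log\Lambda)-1$, we have $q^J\le C\epsilon^{cp^2}$.

### Wave packets

Let $\Psi$ be as in (iii). Take a smooth, normalized bump $\xi\ge0$ supported in $[-\ell,\ell]$, obtained by rescaling a fixed function. Define

$$
\Psi_y(X,x_1,\dots,x_N)=e^{iPX}\,\xi(X-y)\,\Psi(x_1-X,\dots,x_N-X).
$$

Because $\int\xi\xi'=0$, the cross terms vanish and

$$
Q[\Psi_y]=h(P)[\Psi]-E+\epsilon+\Big(a+1+\frac1{2M}\Big)\int\xi'^2\le C\epsilon .
$$

To make $\Psi_y$ admissible, we remove dense configurations. Fix a smooth $0\le\zeta\le1$, equal to one on $[-4,4]$ and supported in $[-5,5]$. Let

$$
\mathcal D=\max_mR_m^{-1}\sum_i\zeta(x_i/R_m).
$$

Let $\vartheta$ be a Lipschitz function of $\mathcal D$, equal to $0$ for $\mathcal D\le20n$ and to $\pi/2$ for $\mathcal D\ge40n$. Then $\Phi_y=\cos\vartheta\,\Psi_y$ has the support required of our initial states.

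Put $N_m=N_{[-5R_m,5R_m]}$. If $\vartheta\neq0$, then $N_m>20nR_m$ for some $m$. Chebyshev's inequality and (S2) therefore give

$$
\|\Psi_y-\Phi_y\|^2\le C\sum_mR_m^{-1}\le C\epsilon^{2/3}.
$$

The energy cost of the cutoff follows from the identity

$$
Q[\cos\vartheta\,\Psi_y]+Q[\sin\vartheta\,\Psi_y]=Q[\Psi_y]+\Big(\tfrac12\sum_i(\partial_i\vartheta)^2+(a+1)\big(\textstyle\sum_i\partial_i\vartheta\big)^2\Big)[\Psi_y].
$$

The last term is at most $C\sum_mR_m^{-4}N_m^2[\Psi_y]\le C\epsilon^{4/3}$, again by (S2). Thus $Q[\Phi_y]\le C\epsilon$ and $\|\Phi_y\|_0\le C$. For $\operatorname{dist}(y,0)\ge4R_0$, (S12) now gives

$$
|\langle\Gamma\Psi_0|\Gamma\Psi_y\rangle|\le C\ell\,\big(\epsilon^{cp^2}+\epsilon^{1/3}\big). \tag{S13}
$$

The remaining values of $y$ fill a fraction $8R_0/L\le8\epsilon^{1/4}$ of the ring. For them the overlap is at most $4\ell$.

On the other hand, $\Gamma\Psi_y=\tilde\xi(\Pi)\,e^{-iy\Pi}\Psi$, where $\tilde\xi(\Pi)=\int\xi(X)e^{-iX\Pi}dX$. Averaging over the ring selects $\Pi=0$:

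$$
\frac1L\int_0^L\langle\Gamma\Psi_0|\Gamma\Psi_y\rangle\,dy=|\tilde\xi(0)|^2\,\|\mathbb 1_{\Pi=0}\Psi\|^2,\qquad|\tilde\xi(0)|^2=c\,\ell .
$$

Comparison with (S13) gives $\|\mathbb 1_{\Pi=0}\Psi\|^2\le C(\epsilon^{cp^2}+\epsilon^{1/4})$. Since $p$ is bounded, we can decrease $c$ so that $cp^2\le1/4$. This proves (iii), and with it (i).

## Strict renormalization of the impurity velocity

It remains to prove (ii). We first show

$$
E(0)<n\int U . \tag{S14}
$$

Let $g$ live on a fixed scale, with $g(x)=x$ near the support of $U$. Use the trial state $\Omega_s=e^{isj(g)}\Omega$ with small $|s|$. Since $\Omega$ has uniform density, $\rho(U)[\Omega_s]=e^s(N/L)\int U$. By (S8) and $H_0\ge0$, we have $H_0[\Omega_s]\le Cs^2$.

By (S7), the recoil is $\|\Pi\Omega_s\|=|s|\,\|j(g_s)\Omega\|$, where $g_s=(w_s-1)/s$ lives on the same scale uniformly in $s$. Let $f'$ equal $g_s$ minus its mean over the ring. Since $\Pi\Omega=0$, we have $j(g_s)\Omega=iH_0\rho(f)\Omega$, and so

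$$
\|j(g_s)\Omega\|^2\le H_0[\rho(f)\Omega]^{1/2}\,H_0[j(g_s)\Omega]^{1/2}.
$$

The first form equals $(N/2L)\int f'^2\le C$. The second is at most $\liminf_{t\to0}t^{-2}H_0[e^{itj(g_s)}\Omega]$, which is bounded by (S8). Thus $E(0)\le e^sn\int U+Cs^2$, and a small negative $s$ gives (S14).

Now let $\Psi_L$ be a real, normalized ground state of $h(0)$, and let $\varrho_L(x)$ be its density profile. Since $H_0[\Psi_L]\le C$, (S1) bounds $\sqrt{\varrho_L}$ in $H^1$ on every bounded interval. Along a further subsequence, $\varrho_L$ therefore converges locally uniformly to a function $\varrho$.

If $\varrho$ were constant, (S2) would force $\varrho=n$. Then $E(0)\ge\lim\rho(U)[\Psi_L]=n\int U$, contradicting (S14). Hence there is a smooth, compactly supported $f$ with $d_f=\int f'\varrho\ne0$.

Use $e^{i\lambda\rho(f)}\Psi_L$ as a trial state for $h(P)$. Because $\Psi_L$ is real, all terms linear in the momenta have zero expectation. The terms quadratic in $\lambda$ are bounded by (S1). In the limit,

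$$
E(P)\le E(0)+\frac{P^2}{2M}-\frac{\lambda Pd_f}{M}+C\lambda^2 .
$$

Optimizing over $\lambda$ shows that the convex function $\gamma(P)=P^2/2M-E(P)$ satisfies $\gamma(P)-\gamma(0)\ge cP^2$ for all $P$. By convexity, $P\gamma'(P)\ge\gamma(P)-\gamma(0)$. Since $M\gamma'(P)=P-MV$, Eq. (6) follows.
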